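# Coupled instantons from the total space

Claude

*Autonomous unpublished manuscript*

**Abstract**

Da Silva Jr., Garcia-Fernandez, Lotay and Sá Earp proved that, in any dimension, a solution of the gravitino equation and the heterotic Bianchi identity on a principal bundle $P\to M$ makes an explicit connection $D$ on $TM\oplus\mathrm{ad}P$ an instanton. We give a short, self-contained proof which does not compute the curvature of $D$. The manifold $P$ carries two metric connections with opposite, closed, skew-symmetric torsion. One of them preserves the spinor, and the other is the pull-back of $D$. The theorem then follows from the classical symmetry between their curvatures.

## 1 Introduction

Instantons in dimension greater than four are hard to construct, so any mechanism that produces new ones from old is of interest. Heterotic string theory supplies such a mechanism. It was found for $G_2$-structures by de la Ossa, Larfors and Svanes [dlOLS18a, dlOLS18b], and developed for the Hull–Strominger system by Garcia-Fernandez and González Molina [GFGM23]. Its general form is due to da Silva Jr., Garcia-Fernandez, Lotay and Sá Earp [dSGFLSE24]; see [FF26, §4.3] for a survey.

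The data are a Riemannian spin manifold $(M,g)$, a three-form $H$, a spinor $\eta$, and a connection $\theta$ on a principal $K$-bundle $p\colon P\to M$. The Lie algebra of $K$ carries a non-degenerate invariant pairing $\langle\cdot,\cdot\rangle$. Writing $\nabla^\pm$ for the metric connections with torsion $\pm H$, one imposes the *gravitino equation*

$$\nabla^+\eta=0,\qquad F_\theta\cdot\eta=0, \tag{1.1}$$

and the *heterotic Bianchi identity*

$$dH=\langle F_\theta\wedge F_\theta\rangle. \tag{1.2}$$

The main theorem of [dSGFLSE24], Theorem 2.32 there, states that the connection

$$D=\begin{pmatrix}\nabla^-&\mathbb F^\dagger\\-\mathbb F&d^\theta\end{pmatrix} \tag{1.3}$$

on $TM\oplus\mathrm{ad}P$ then satisfies $F_D\cdot\eta=0$. Here $\mathbb F$ and $\mathbb F^\dagger$ are built from $F_\theta$, see Section 2.2.

The original proof treats the blocks of $F_D$ one at a time. It starts from the curvature formula in [GFGM23, Lemma 4.7] and rewrites the off-diagonal block in terms of $\nabla^+$. The tangent block is handled by a curvature identity of Bismut [Bis89], together with an index computation comparing $\mathbb F^\dagger\wedge\mathbb F$ with $\langle F_\theta\wedge F_\theta\rangle$. The adjoint block needs a second index computation and a lemma on Clifford commutators. A version for tensors in place of spinors has since been given by da Silva Jr., Sá Earp and Vieira [dSSEV26, §1.4.2]. For a related approach to these backgrounds, through torsion-free generalized $G$-structures on Courant algebroids, see [KSCSTV24].

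When $K$ is trivial, the theorem is a familiar fact associated with Hull's connection $\nabla^-$, see [Hul86] and [dSGFLSE24, Remark 2.34]. In that case $dH=0$, so Bismut's identity turns the holonomy constraint on $\nabla^+$ into the instanton equation for $\nabla^-$. We show that the same argument proves the general case, provided it is run on the manifold $P$, with

$$\hat g=p^*g-\langle\theta,\theta\rangle,\qquad \hat H=p^*H-CS(\theta). \tag{1.4}$$

Let $\hat\nabla^\pm$ be the connections on $P$ determined by $(\hat g,\hat H)$. Then:

1. equation (1.2) says that $d\hat H=0$;
2. equation (1.1) says that $p^*\eta$ is parallel for $\hat\nabla^+$;
3. the pull-back $p^*D$ equals $\hat\nabla^-$.

This proves the theorem under its original hypotheses (Theorem 3.2). Of the ingredients listed above we keep only Bismut's identity, and we include its proof. The others are replaced by the calculation of one torsion tensor (Lemma 3.1). No Courant algebroids or generalized connections are needed.

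The lift (1.4) is well known. It belongs to the Kaluza–Klein approach to the heterotic string [DNP85], and underlies the construction of string algebroids by reduction [GF14, BH15]. Baraglia and Hekmati applied it to generalized Ricci-flat metrics [BH15], and Garcia-Fernandez, González Molina and Streets applied it to generalized Ricci flow and pluriclosed flow [GFGMS24]. Andriot lifted the supersymmetry conditions for abelian gauge fields [And12], and principal bundles with parallel vertical fields appear in [GLP06]. Our contribution is only to observe that the identification $p^*D=\hat\nabla^-$ reduces the coupled instanton theorem to Bismut's identity.

Section 2 fixes conventions and proves that identity. Section 3 proves the theorem and deduces its analogue for $G$-structures, which contains the $G_2$ statement $F_D\wedge *\varphi=0$ of [dSGFLSE24, Theorem 4.6]. The separate seven-dimensional results of that paper, on Ricci curvature and on approximate solutions, are not considered here.

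## 2 Skew-symmetric torsion and the coupled instanton equations

### 2.1 Background on connections with skew-symmetric torsion

Let $g$ be a metric of any signature on a manifold, and let $H$ be a three-form. The connections

$$\nabla^\pm_XY=\nabla^g_XY\pm\tfrac12g^{-1}H(X,Y,\cdot)$$

preserve $g$ and have torsion $\pm g^{-1}H$. These two properties characterise them, since a metric connection is determined by its torsion. As the Levi-Civita connection $\nabla^g$ is torsion-free,

$$\nabla^-_XY=\nabla^+_YX+[X,Y]. \tag{2.1}$$

Our curvature convention is $R_\nabla(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$.

**Lemma 2.1** ([Bis89]). *For a metric $g$ of any signature and any three-form $H$,*

$$g(R_{\nabla^+}(Z,W)X,Y)-g(R_{\nabla^-}(X,Y)Z,W)=\tfrac12\,dH(X,Y,Z,W).$$

*Proof.* In local coordinates, Christoffel's formula and compatibility with $g$ give

$$\begin{aligned}
2g(\nabla^\pm_j\partial_k,\partial_l)&=\partial_jg_{kl}+\partial_kg_{jl}-\partial_lg_{jk}\pm H_{jkl},\\
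g(\nabla^\pm_i\nabla^\pm_j\partial_k,\partial_l)&=\partial_i\,g(\nabla^\pm_j\partial_k,\partial_l)-g(\nabla^\pm_j\partial_k,\nabla^\pm_i\partial_l).
\end{aligned}$$

Hence $R^\pm_{ijkl}:=g(R_{\nabla^\pm}(\partial_i,\partial_j)\partial_k,\partial_l)$ is given by

$$\begin{aligned}
R^\pm_{ijkl}={}&\tfrac12\left(\partial_i\partial_kg_{jl}-\partial_i\partial_lg_{jk}-\partial_j\partial_kg_{il}+\partial_j\partial_lg_{ik}\right)\\
&+g(\nabla^\pm_i\partial_k,\nabla^\pm_j\partial_l)-g(\nabla^\pm_j\partial_k,\nabla^\pm_i\partial_l)\\
&\pm\tfrac12\left(\partial_iH_{jkl}-\partial_jH_{ikl}\right).
\end{aligned}$$

Exchange $(i,j)$ with $(k,l)$, and $\nabla^+$ with $\nabla^-$. The first line is unchanged. So is the second, because $\nabla^-_i\partial_k=\nabla^+_k\partial_i$ by (2.1). Therefore

$$R^+_{klij}-R^-_{ijkl}=\tfrac12\left(\partial_iH_{jkl}-\partial_jH_{ikl}+\partial_kH_{ijl}-\partial_lH_{ijk}\right)=\tfrac12(dH)_{ijkl}.\qquad\square$$

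### 2.2 Coupled instantons

From now on $(M,g)$ is Riemannian and $T=TM$. The Lie algebra $\mathfrak k$ of the real Lie group $K$ has a non-degenerate, symmetric, $\mathrm{Ad}$-invariant pairing $\langle\cdot,\cdot\rangle$, of any signature. We regard $F_\theta=d\theta+\frac12[\theta\wedge\theta]$ both as a $\mathfrak k$-valued form on $P$ and as an $\mathrm{ad}P$-valued form on $M$. As in [CPR25], each $r\in\mathrm{ad}P$ defines a skew-symmetric endomorphism $F_r$ of $T$ by

$$g(F_rX,Y)=\langle F_\theta(X,Y),r\rangle.$$

The off-diagonal entries of (1.3) are $(i_X\mathbb F)Y=F_\theta(X,Y)$ and $(i_X\mathbb F^\dagger)r=-F_rX$. They are adjoint to each other for the metric $g\oplus(-\langle\cdot,\cdot\rangle)$ on $Q=T\oplus\mathrm{ad}P$. Thus

$$D_X(Y+s)=\nabla^-_XY-F_sX+d^\theta_Xs-F_\theta(X,Y), \tag{2.2}$$

in agreement with [dSGFLSE24, (2.13) and (2.36)].

If $M$ is spin, a two-form $\beta$ acts on spinors by $\beta\cdot\eta=\frac14\sum_{i,j}\beta(e_i,e_j)\,e_i\cdot e_j\cdot\eta$, where $\{e_i\}$ is an orthonormal frame. A bundle-valued two-form acts through its form part. With this normalisation, the spin representation of $A\in\mathfrak{so}(T)$ is the action of the two-form $g(A\,\cdot,\cdot)$. In particular, the spin lift of a metric connection $\nabla$ has curvature given by the action of $g(R_\nabla(X,Y)\,\cdot,\cdot)$. The same holds for any Euclidean vector bundle with a spin structure [LM90, Chapter II, §4].

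**Definition 2.2** ([dSGFLSE24, (2.39)]). *The* coupled instanton system *for $(g,H,\theta,\eta)$ consists of* (1.2) *together with*

$$\begin{aligned}
(R_{\nabla^-}-\mathbb F^\dagger\wedge\mathbb F)\cdot\eta&=0,\\
(\nabla^{\theta,+}F_\theta)\cdot\eta&=0,\\
([F_\theta,\cdot\,]-\mathbb F\wedge\mathbb F^\dagger)\cdot\eta&=0,
\end{aligned} \tag{2.3}$$

*where $\nabla^{\theta,+}$ is the connection induced by $\nabla^+$ and $\theta$ on $\Lambda^2T^*\otimes\mathrm{ad}P$.*

## 3 Coupled instantons and the total space

### 3.1 The lifted connections

The bundle $p^*\mathrm{ad}P$ is canonically $P\times\mathfrak k$, and in this trivialisation $p^*d^\theta=d+[\theta,\cdot\,]$. We identify

$$TP\cong p^*T\oplus(P\times\mathfrak k)=p^*Q$$

by means of $(dp,\theta)$. Accordingly, we write vector fields on $P$ as

$$a=X+r,\qquad b=Y+s,\qquad c=Z+t,$$

with $X,Y,Z\in\Gamma(p^*T)$ and $r,s,t\colon P\to\mathfrak k$. The pull-backs of $\nabla^\pm$ to $p^*T$ are still denoted by $\nabla^\pm$. The symbol $a(s)$ means the derivative of the function $s$ along $a$, and $[r,s]$ is the pointwise bracket in $\mathfrak k$.

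The Chern–Simons form

$$CS(\theta)=\langle F_\theta\wedge\theta\rangle-\tfrac16\langle\theta\wedge[\theta\wedge\theta]\rangle\in\Omega^3(P)$$

satisfies the transgression formula $dCS(\theta)=p^*\langle F_\theta\wedge F_\theta\rangle$ [CS74]. In the notation above, the tensors (1.4) read

$$\begin{aligned}
\hat g(a,b)={}&g(X,Y)-\langle r,s\rangle,\\
\hat H(a,b,c)={}&H(X,Y,Z)-\langle F_\theta(Y,Z),r\rangle+\langle F_\theta(X,Z),s\rangle\\
&-\langle F_\theta(X,Y),t\rangle+\langle[r,s],t\rangle.
\end{aligned} \tag{3.1}$$

So $\hat g$ is a pseudo-Riemannian metric on $P$, and $\hat H$ is closed exactly when (1.2) holds.

**Lemma 3.1.** *For any $(g,H,\theta)$, the connections $\hat\nabla^\pm$ on $P$ determined by $(\hat g,\hat H)$ are*

$$\hat\nabla^+_ab=\nabla^+_aY-F_rY+a(s),\qquad \hat\nabla^-=p^*D. \tag{3.2}$$

*Proof.* Define a connection on $TP$ by $\nabla'_ab=\nabla^+_aY-F_rY+a(s)$. It preserves $\hat g$, because $\nabla^+$ preserves $g$ and $F_r$ is skew-symmetric. We have

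$$\begin{aligned}
(p^*D)_ab&=\nabla^-_aY-F_sX+a(s)+[r,s]-F_\theta(X,Y),\\
[a,b]&=\nabla^-_aY-\nabla^+_bX+a(s)-b(r)+[r,s]-F_\theta(X,Y).
\end{aligned}$$

The first line is the pull-back of (2.2). In the second, the $p^*T$-component is the pull-back of (2.1), and the $\mathfrak k$-component is the structure equation

$$F_\theta(X,Y)=a(s)-b(r)-\theta([a,b])+[r,s].$$

Subtracting the two lines gives

$$(p^*D)_ab=\nabla'_ba+[a,b]. \tag{3.3}$$

The torsion of $\nabla'$ is therefore

$$\nabla'_ab-(p^*D)_ab=g^{-1}H(X,Y,\cdot)-F_rY+F_sX+F_\theta(X,Y)-[r,s].$$

Its $\hat g$-product with $c$ is $\hat H(a,b,c)$, term by term in (3.1). Hence $\nabla'=\hat\nabla^+$. Comparing (3.3) with (2.1) for $(\hat g,\hat H)$ now gives $p^*D=\hat\nabla^-$. $\square$

### 3.2 Gravitino solutions are coupled instantons

**Theorem 3.2** ([dSGFLSE24, Theorem 2.32]). *Let $P$ be a principal $K$-bundle over an oriented spin manifold $M$ of any dimension, and suppose that $(g,H,\theta,\eta)$ satisfies*

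$$\nabla^+\eta=0,\qquad F_\theta\cdot\eta=0,\qquad dH=\langle F_\theta\wedge F_\theta\rangle.$$

*Then $F_D\cdot\eta=0$, and $(g,H,\theta,\eta)$ solves the coupled instanton system.*

*Proof.* Fix $x\in M$ and $u\in p^{-1}(x)$. Let $a,b\in T_uP\cong Q_x$, and regard $V,W\in T_xM$ as horizontal vectors at $u$. Since $d\hat H=0$ and $\hat\nabla^-=p^*D$, Lemma 2.1 applied on $P$ gives

$$\hat g\big(F_D(V,W)a,b\big)=\hat g\big(R_{\hat\nabla^+}(a,b)V,W\big). \tag{3.4}$$

By (3.2), the connection $\hat\nabla^+$ preserves the subbundle $p^*T$, and its spin lift satisfies

$$\hat\nabla^+_{X+r}\,(p^*\eta)=\nabla^+_X\eta-\langle F_\theta,r\rangle\cdot\eta=0.$$

Curvature annihilates parallel sections. So the right-hand side of (3.4), as a two-form in $(V,W)$, annihilates $\eta$. As $a$ and $b$ are arbitrary and $\hat g$ is non-degenerate, we conclude that $F_D\cdot\eta=0$.

It remains to read off (2.3). Write $D=D^0+B$, with $D^0=\nabla^-\oplus d^\theta$ and $B$ off-diagonal. The diagonal part of $F_D=F_{D^0}+d^{D^0}B+B\wedge B$ is $F_{D^0}+B\wedge B$. Thus the first and third equations of (2.3) are the diagonal blocks of $F_D\cdot\eta=0$. The second follows by differentiating $F_\theta\cdot\eta=0$ and using $\nabla^+\eta=0$. $\square$

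In particular, the conclusion holds for solutions which also satisfy the dilatino equation, which is the last assertion of [dSGFLSE24, Theorem 2.32].

*Remark* 3.3. Spinors are used only for the Euclidean bundle $p^*T$, with the spin structure pulled back from $M$. We therefore need no spin structure on the manifold $P$, and the signature of $\hat g$ plays no role. The three blocks examined separately in [dSGFLSE24] are the cases of (3.4) in which two, one or none of the vectors $a,b$ are horizontal, the others being vertical. ◯

*Remark* 3.4. Identity (3.4) uses only (1.2). Under that hypothesis, it shows that $F_D\cdot\eta=0$ if and only if the curvature of $\hat\nabla^+$ annihilates $p^*\eta$. So the coupled instanton equation is precisely the first integrability condition for the gravitino equation $\hat\nabla^+(p^*\eta)=0$. ◯

### 3.3 $G$-structures and the $G_2$ case

Since (3.4) does not involve spinors, it applies to any $G$-structure with $G\subset\mathrm O(n)$, on a manifold which need not be spin. Let $\mathfrak g\subset\Lambda^2T^*\cong\mathfrak{so}(T)$ be the subbundle determined by the Lie algebra of $G$. For structures defined by tensors, the next statement should be compared with [dSSEV26, §1.4.2].

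**Corollary 3.5.** *Suppose that $\nabla^+$ preserves a $G$-structure on $(M,g)$, that $F_\theta\in\Gamma(\mathfrak g\otimes\mathrm{ad}P)$, and that* (1.2) *holds. Then $F_D\in\Gamma(\mathfrak g\otimes\mathrm{End}\,Q)$.*

*In particular, let $\varphi$ be a $G_2$-structure inducing $g$, with $\nabla^+\varphi=0$. If $F_\theta\wedge*\varphi=0$ and* (1.2) *holds, then $F_D\wedge*\varphi=0$.*

*Proof.* By (3.2), the restriction of $\hat\nabla^+$ to $p^*T$ differs from the $G$-connection $p^*\nabla^+$ by the $\mathfrak g$-valued one-form $X+r\mapsto-F_r$. It is therefore a $G$-connection, and its curvature takes values in $\mathfrak g$. The first claim now follows from (3.4). The second is the case $G=G_2$, for which $\mathfrak g=\{\beta\in\Lambda^2T^*:\beta\wedge*\varphi=0\}$. $\square$
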